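\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\Tr}{Tr}
\def\eps{\epsilon}
\def\mgl{m_{\tilde g}}
\def\mga{m_{\tilde\chi}}

\title{Soft gluon resummation for associated gluino-gaugino production at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Threshold logarithms in the hadroproduction of a gluino and a gaugino have so far been
resummed at next-to-leading logarithmic (NLL) accuracy. We determine the resummed exponent two
orders further, at N$^3$LL. For the transverse-momentum spectrum of the gaugino, it is obtained in
closed form for arbitrary masses. To this end, we reduce the soft function to the heavy-quark jet
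function and the fully differential Drell-Yan soft function. The reduction is exact through two
loops and gives the three-loop soft function up to one non-logarithmic, $n_f$-independent term of
relative order $1/N_c^2$. In the planar limit, the soft function is the square of the jet function
to all orders. For the invariant-mass distribution, we give the NNLL result in closed form and
express the N$^3$LL exponent through the known two-loop soft function for $tW$ production. The
two-loop hard coefficient, which does not depend on the Mellin variable, remains unknown.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:1}

Supersymmetry (SUSY) offers a common framework for the stability of the electroweak scale, gauge
coupling unification and dark matter. In many of its realisations, the gluino is much heavier than
the electroweak gauginos. Producing one gluino together with a gaugino then costs far less energy
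than producing two gluinos. The final state is still heavy, so that the partonic collision takes
place near threshold and soft gluon radiation generates large logarithmic corrections.

These corrections have been resummed at next-to-next-to-leading logarithmic (NNLL) accuracy for
pairs of squarks and gluinos \cite{Beenakker14,Beneke16} and for pairs of gauginos
\cite{Fiaschi20}. The associated channels are less advanced. For gluino-gaugino production, the
next-to-leading order (NLO) corrections were obtained in Refs.~\cite{Berger,Spira}. Fuks, Klasen and
Rothering \cite{FKR} extended them to general squark masses and matched them to a resummation of
the next-to-leading logarithms (NLL). To our knowledge, this is still the highest accuracy
available, as it is for squark-gaugino production \cite{Fiaschi22}.

More is known for other processes with two massless partons and one massive coloured particle.
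For $tW$ production, there are NNLL predictions \cite{LLSW}, the dipole part of the three-loop soft
anomalous dimension \cite{Kidonakis19}, and the two-loop soft function at fixed invariant mass
\cite{DLW}. The soft function for a colour octet at rest is also known at two loops \cite{CF}.
Liu and Schalch \cite{LS} found the three-parton term of the three-loop anomalous dimension, which
was recently confirmed in Ref.~\cite{QXYY}. They extracted it from the poles of a soft function with
the same measurement as the one that we need for the transverse-momentum spectrum. We are not aware
of a result for the finite part of any of these soft functions at three loops.

In this paper, we derive the N$^3$LL exponent for gluino-gaugino production. Our main observation
is that at fixed gaugino momentum, the threshold constraint measures the radiated energy in the
rest frame of the gluino. The radiation from a quark-gluino dipole is then given exactly by the
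heavy-quark jet function, although the gluino need not be boosted. This function was introduced
for top-quark jets \cite{FHMS} and is known to three loops \cite{JSS,CBMS}. The radiation from the
quark-antiquark dipole is given by the fully differential Drell-Yan soft function, which is known
to the same order \cite{LMP,LZ}. All multi-loop integrals are thus taken from the literature. What
we add is the reduction to these functions, the soft function that follows from it through three
loops and in the planar limit, and the resummation coefficients. Our results are analytical, and we
do not present numerical cross sections.

The paper is organised as follows. Sec.~\ref{sec:2} contains the factorisation formula, the soft
function and the resummed cross section. In Sec.~\ref{sec:3}, we give the coefficients for the
transverse-momentum and invariant-mass distributions and compare them with known limits. We
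conclude in Sec.~\ref{sec:4}. The published inputs are collected in App.~\ref{sec:a}, and the
derivations are given in Apps.~\ref{sec:b} to \ref{sec:d}.

\section{Soft gluon resummation}
\label{sec:2}

We fix the kinematics in Sec.~\ref{sec:2.1} and factorise the cross section in Sec.~\ref{sec:2.2}.
Our result for the soft function is stated in Sec.~\ref{sec:2.3} and converted into the resummed
exponent in Sec.~\ref{sec:2.4}. The hard coefficient and the matching are discussed in
Secs.~\ref{sec:2.5} and \ref{sec:2.6}.

\subsection{Production of gluinos and gauginos near threshold}
\label{sec:2.1}

The leading-order (LO) process is
\begin{equation}
 q(p_a)\,\bar q'(p_b)\to\tilde g(p_1)\,\tilde\chi(p_2),
\end{equation}
with $s=(p_a+p_b)^2$, $t=(p_a-p_1)^2$ and $u=(p_b-p_1)^2$. The gluino is treated as stable, with
pole mass $\mgl$ and four-velocity $v=p_1/\mgl$. The beam directions are $n_{a,b}=(1,0,0,\pm1)$.
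With the transverse masses $m_{T1}^2=\mgl^2+p_T^2$ and $m_{T2}^2=\mga^2+p_T^2$, we define
\begin{equation}
 r=\frac{\mgl^2\,s}{(\mgl^2-t)(\mgl^2-u)}=\frac{\mgl^2}{m_{T1}^2}\in(0,1],\qquad \rho=\ln r .
\end{equation}
We expand in $a_s=\alpha_s/(4\pi)$, with $n_f$ massless flavours, all heavy particles decoupled,
and $\dd a_s/\dd\ln\mu=-2\sum_{n\ge0}\beta_na_s^{n+2}$. The colour factors are $C_A=N_c$ and
$C_F=(N_c^2-1)/(2N_c)$.

We study the distributions in the pair invariant mass $M$ and in the gaugino transverse momentum
$p_T$. Either can be integrated to give the total cross section. The partonic threshold lies at
$z=Q^2/s=1$, where $Q=M$ in the first case and $Q=m_{T1}+m_{T2}$ in the second. We take Mellin
moments $\int_0^1\dd z\,z^{N-1}$ of the partonic distributions at fixed $M$ or $p_T$, and write
\begin{equation}
 \bar N=Ne^{\gamma_E},\qquad L=\ln\bar N,\qquad \ell=\ln\frac{\mu^2\bar N^2}{Q^2}.
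\end{equation}
Terms of relative order $1/N$, up to logarithms, are neglected. This leaves only the $q\bar q'$
channel.

\subsection{Refactorisation}
\label{sec:2.2}

Our starting point is the standard leading-power factorisation \cite{KS,LOS}. Near threshold, the
$\overline{\rm MS}$ partonic cross section is a hard function $\cH$ times the probability for
radiation from three Wilson lines $\mathbf Y_i$. Two of them are incoming along $n_a$ and $n_b$, and
one is outgoing along $v$. At LO, $\cH$ is the spin- and colour-averaged squared amplitude. There
is only one normalised colour tensor $|c\rangle$, so that the soft function is a number,
\begin{equation}
 \cS(\xi)=\sum_X e^{-\xi\cdot K}\,
 \big\|\langle X|T[\mathbf Y_a\mathbf Y_b\mathbf Y_1]|0\rangle\,|c\rangle\big\|^2 .
 \label{eq:Sdef}
\end{equation}
Here $K$ is the total momentum of the soft state $X$, and the time-like vector $\xi$ depends on the
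observable. All functions are renormalised in the $\overline{\rm MS}$ scheme.

At fixed $M$, one has $1-z=2e\cdot K/M$ with $e=(p_a+p_b)/\sqrt s$. Since $z^N\to e^{-N(1-z)}$,
\begin{equation}
 M^2\frac{\dd\sigma}{\dd M^2}(N)=\int\frac{\dd t}{16\pi M^4}\,\cH\,\cS(\xi_M),
 \qquad \xi_M=\frac{2N}{Q}\,e .
 \label{eq:facM}
\end{equation}

At fixed $p_T$ and partonic gaugino rapidity $y$, integrating over the gluino momentum leaves its
mass-shell condition. The phase-space and flux factor for $\dd\sigma/(\dd p_T^2\,\dd y)$ is therefore
$\delta(s_4-2p_1\cdot K)/(16\pi s)$, where $s_4=(p_a+p_b-p_2)^2-\mgl^2$ is given by
\begin{equation}
 s_4=(\sqrt s-m_{T2})^2-m_{T1}^2-2\sqrt s\,m_{T2}(\cosh y-1)
 \simeq Q\left[m_{T1}(1-z)-m_{T2}\,y^2\right].
\end{equation}
The $\delta$-function sets $1-z=2p_1\cdot K/(Qm_{T1})+y^2m_{T2}/m_{T1}$. As for prompt photons
\cite{CMN}, the rapidity integral becomes Gaussian at large $N$, and corrections odd in $y$ drop
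out. We obtain
\begin{equation}
 \frac{\dd\sigma}{\dd p_T^2}(N)=\frac{1}{16\pi Q^3}\sqrt{\frac{\pi}{N m_{T1}m_{T2}}}\;\cH\,\cS(\xi_T),
 \qquad \xi_T=\frac{2N\sqrt r}{Q}\,v ,
 \label{eq:facT}
\end{equation}
evaluated at $s=Q^2$ and $t=u=\mgl^2-Qm_{T1}$. Both vectors satisfy
$(\xi\cdot n_a)(\xi\cdot n_b)=4N^2/Q^2$. The special property of $\xi_T$ is that it is parallel to
the gluino Wilson line.

\subsection{Soft function through three loops}
\label{sec:2.3}

We need two known functions, each of which involves only two Wilson lines.
\begin{itemize}
\item $B=\exp[C_F\,j(\ell)]$ is the position-space heavy-quark jet function \cite{JSS,CBMS}. In the
notation of Ref.~\cite{CBMS}, $B=m\tilde B$ and the argument of $j$ is $2\tilde L$.
\item $\exp[C_F\,w(\ell,x)]$ is the fully differential Drell-Yan soft function \cite{LMP,LZ}. It is
Eq.~\eqref{eq:Sdef} without the gluino line, with
$x=\vec\xi_\perp^{\;2}/[(\xi\cdot n_a)(\xi\cdot n_b)]$. At $x=0$, it is the usual threshold soft function.
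\end{itemize}
Through three loops, they obey
\begin{equation}
 \frac{\dd j}{\dd\ln\mu}=\gamma\,\ell+f+g,\qquad
 \frac{\dd w}{\dd\ln\mu}=2\gamma\,\ell+2f .
 \label{eq:RGjw}
\end{equation}
The cusp, eikonal and heavy-particle anomalous dimensions $\gamma$, $f$ and $g$ are listed in
App.~\ref{sec:a}, together with the values of $j$ and $w$ at $\ell=0$.

Our central result, derived in Apps.~\ref{sec:b} and \ref{sec:c}, is that for all masses and all $p_T$
\begin{equation}
 \boxed{\;\ln\cS(\xi_T)=C_A\,j(\ell+\rho)+\Big(C_F-\frac{C_A}{2}\Big)w(\ell,1-r)
 +a_s^3N_c\Big[\frac{\ell}{2}\,\cF(r)+E(r)\Big]+\cO(a_s^4).\;}
 \label{eq:main}
\end{equation}
The function $\cF$ is that of Ref.~\cite{LS} and is given in Eq.~\eqref{eq:F}. The function $E(r)$ is
independent of $N$, $N_c$ and $n_f$. We do not determine it, and it does not enter at N$^3$LL.

Eq.~\eqref{eq:main} gives the complete two-loop soft function. At three loops, it gives all
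logarithms, all $n_f$-dependent terms with their full colour dependence, and the $N_c^3$ term. Only
the non-logarithmic term proportional to $N_c\,n_f^0$ is incomplete. In the planar limit, the
reduction holds to all orders in $\alpha_sN_c$ at fixed $n_f/N_c$:
\begin{equation}
 \cS(\xi_T)=\big[B(\ell+\rho)\big]^2+\cO(1/N_c^2).
 \label{eq:planar}
\end{equation}

\subsection{Resummed exponent}
\label{sec:2.4}

For either observable, we separate the Drell-Yan threshold function by writing
\begin{equation}
 \ln\cS=C_F\,w(\ell,0)+Y,\qquad Y\big|_{\ell=0}=y(a_s)=y_1a_s+y_2a_s^2+\dots
 \label{eq:Ydef}
\end{equation}
In App.~\ref{sec:c}, we show that the wide-angle remainder $Y$ has the $N$-independent anomalous
dimension
\begin{equation}
 \frac{\dd Y}{\dd\ln\mu}=\Delta(a_s)=C_A\,(\gamma\rho+g)+a_s^3N_c\,\cF(r)+\cO(a_s^4).
 \label{eq:Delta}
\end{equation}
We evolve from $\mu=Q/\bar N$, where $\ell=0$, to $\mu=Q$ and find $\cH\,\cS=\cH(Q)\exp(G+Y)$ with
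\begin{align}
 G&=C_F\,c\big(a_s(Q/\bar N)\big)+2\int_{Q/\bar N}^{Q}\frac{\dd\mu}{\mu}
 \Big[A\big(a_s(\mu)\big)\ln\frac{\mu^2\bar N^2}{Q^2}+C_F f\big(a_s(\mu)\big)\Big],\\
 Y&=y\big(a_s(Q)\big)+\int_{Q/\bar N}^{Q}\frac{\dd\mu}{\mu}\,D\big(a_s(\mu)\big),
 \qquad D=\Delta-\frac{\dd\,y(a_s)}{\dd\ln\mu}.
 \label{eq:Yint}
\end{align}
Here $c(a_s)=w(0,0)$, and $A=C_F\gamma+\cO(a_s^4)$ is the quark cusp anomalous dimension. The function
$G$ is the Drell-Yan exponent. Its N$^3$LL form is known \cite{MVV}, including the four-loop term of
$A$ \cite{HKM}.

The process dependence of the exponent resides in $D=\sum_nD_na_s^n$, whose coefficients are
\begin{align}
 D_1&=4C_A(1+\rho),\nonumber\\
 D_2&=C_A(\gamma_2\,\rho+g_2)+2\beta_0\,y_1,\label{eq:D}\\
 D_3&=C_A(\gamma_3\,\rho+g_3)+N_c\,\cF(r)+2\beta_1\,y_1+4\beta_0\,y_2 .\nonumber
\end{align}
To perform the integral in Eq.~\eqref{eq:Yint}, we set $a_s=a_s(Q)$, $b_n=\beta_n/\beta_0$ and
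$X'=1+2\beta_0a_s\ln(\mu/Q)$, and insert the three-loop running coupling
\begin{equation}
 a_s(\mu)=\frac{a_s}{X'}-a_s^2\,\frac{b_1\ln X'}{X'^2}
 +a_s^3\,\frac{b_1^2(\ln^2X'-\ln X'-1+X')+b_2(1-X')}{X'^3}.
\end{equation}
The variable $X'$ runs from $X=1-\lambda$ to $1$, where $\lambda=2\beta_0a_sL$. At fixed $\lambda$, this
gives
\begin{equation}
 Y=h^{(2)}+a_s\big(y_1+h^{(3)}\big)+a_s^2\big(y_2+h^{(4)}\big)+\cO(a_s^3),
 \label{eq:Yres}
\end{equation}
with the NLL, NNLL and N$^3$LL functions
\begin{align}
 h^{(2)}&=-\frac{D_1}{2\beta_0}\ln X,\qquad
 h^{(3)}=\frac{D_2\,\lambda-D_1b_1(\lambda+\ln X)}{2\beta_0X},\\
 h^{(4)}&=\frac{D_3(1-X^2)-D_2b_1(1-X^2+2\ln X)
 +D_1\big[b_1^2(\ln^2X-\lambda^2)+b_2\lambda^2\big]}{4\beta_0X^2}.
\end{align}

For a factorisation scale $\mu_f\neq Q$, the result is multiplied by
$\exp\{4\int_{\mu_f}^Q(\dd\mu/\mu)[B_q-AL]\}$, where $B_q=3C_Fa_s+\dots$ is the coefficient of
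$\delta(1-z)$ in the quark splitting function. The dependence on the renormalisation scale follows
from expressing $a_s(Q)$ through $a_s(\mu_r)$.

\subsection{Hard matching coefficient}
\label{sec:2.5}

The hard function $\cH=\cH_0+a_s\cH_1+a_s^2\cH_2+\dots$ is the squared virtual amplitude after minimal
subtraction of its infrared poles. It carries all dependence on the squark masses and on the
squark and gaugino mixings. The poles are fixed by the anomalous dimension in
Eq.~\eqref{eq:Gamma}. In $d=4-2\eps$ dimensions, the ultraviolet-renormalised one-loop correction is
\begin{equation}
 2\,\mathrm{Re}\,\overline{\mathcal M_0^*\mathcal M_1}
 =-a_s\cH_0^{(d)}\left[\frac{4C_F}{\eps^2}
 +\frac{4C_F\ln(\mu^2/s)+6C_F+2C_A(1+\rho)}{\eps}\right]+a_s\cH_1+\cO(\eps),
\end{equation}
where $\cH_0^{(d)}$ is the $d$-dimensional Born term. This equation determines $\cH_1$ from the
virtual corrections of Refs.~\cite{Berger,FKR}.

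The coefficient $\cH_2$ requires the two-loop SUSY-QCD amplitude and is not known. Since it is
independent of $N$, Eq.~\eqref{eq:Yres} nevertheless fixes every term $a_s^nL^k$ of $\ln(\cH\cS)$ with
$k\geq\max(1,n-2)$. The NLL result fixes those with $k\geq n$. In the expanded cross section,
$\cH_2$ first enters the terms $a_s^nL^{2n-4}$. The normalisation of our result is thus accurate to
NNLL, while its dependence on $N$ at fixed Born kinematics is accurate to N$^3$LL.

\subsection{Matching and inverse Mellin transform}
\label{sec:2.6}

To match to NLO, we add the fixed-order result and subtract Eq.~\eqref{eq:facM} or \eqref{eq:facT}
expanded to first order. At $\mu_r=\mu_f=Q$, the expansion reads
\begin{equation}
 (\cH\cS)^{\rm(exp.)}=\cH_0+a_s\cH_1
 +a_s\cH_0\big[8C_FL^2+4C_A(1+\rho)L+2\zeta_2C_F+y_1\big].
 \label{eq:exp}
\end{equation}
The partonic moments are then multiplied by the moments $f_q(N+1)f_{\bar q'}(N+1)$ of the parton
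densities. The hadronic distribution follows from the inverse transform with respect to $Q^2/S$,
where $\sqrt S$ is the collider energy. The contour is chosen to the left of the Landau singularity
at $\lambda=1$, according to the minimal prescription \cite{CMNT}.

\section{Analytical results}
\label{sec:3}

It remains to specify $y_1$ and $y_2$ for the two observables.

\subsection{Transverse-momentum distribution}
\label{sec:3.1}

Solving the first of Eqs.~\eqref{eq:RGjw} order by order gives
\begin{equation}
 j(\ell)=a_s(\ell^2+2\ell+j_1)+a_s^2\Big[\beta_0\Big(\frac{\ell^3}{3}+\ell^2+j_1\ell\Big)
 +\frac{\gamma_2}{4}\ell^2+\frac{f_2+g_2}{2}\ell+j_2\Big]+\dots
\end{equation}
We insert this and the constants of App.~\ref{sec:a} in Eq.~\eqref{eq:main}, subtract $C_Fw(\ell,0)$
and set $\ell=0$. The result is
\begin{align}
 y_1={}&C_A(\rho^2+2\rho+4)+(4C_F-2C_A)\,\Li_2(1-r),\label{eq:y1T}\\
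 y_2={}&C_A\Big[\beta_0\Big(\frac{\rho^3}{3}+\rho^2+(4+\zeta_2)\rho\Big)
 +\frac{\gamma_2}{4}\rho^2+\frac{f_2+g_2}{2}\rho\Big]\nonumber\\
 &+C_A^2\Big(\frac{1568}{27}+4\zeta_2-10\zeta_3+\frac{13}{2}\zeta_4\Big)-\frac{320}{27}C_An_f
 \label{eq:y2T}\\
 &+\Big(C_F-\frac{C_A}{2}\Big)\Big[\gamma_2H_2+4\beta_0(H_3-H_{2,1})
 -8C_A\big(H_4+H_{2,2}+2H_{3,1}+2H_{2,1,1}\big)\Big].\nonumber
\end{align}
The harmonic polylogarithms $H$ \cite{RV} have the argument $1-r=p_T^2/m_{T1}^2$. Together with
Eqs.~\eqref{eq:D} and \eqref{eq:Yres}, these expressions give the N$^3$LL exponent in closed form.

\subsection{Invariant mass distribution}
\label{sec:3.2}

This is the observable of Ref.~\cite{FKR}. We define
\begin{equation}
 \cosh\eta=\frac{M^2+\mgl^2-\mga^2}{2M\mgl},\qquad
 \kappa_a=\frac{\mgl M}{\mgl^2-t},\qquad \kappa_b=\frac{\mgl M}{\mgl^2-u},
\end{equation}
so that $\kappa_a\kappa_b=r$. In App.~\ref{sec:d}, we find
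\begin{equation}
 y_1=4C_A\,\eta\coth\eta+2C_A\sum_{i=a,b}\Big[\ln^2\kappa_i
 +\Li_2\Big(1-\frac{e^{\eta}}{\kappa_i}\Big)+\Li_2\Big(1-\frac{e^{-\eta}}{\kappa_i}\Big)\Big],
 \label{eq:y1M}
\end{equation}
which completes the NNLL resummation.

The two-loop coefficient needs no new integral. Let $\cS_{tW}(t,u)$ be the soft function of
Eq.~\eqref{eq:Sdef} for $bg\to tW$, with the same $\xi_M$, with the masses $\mgl$ and $\mga$, and with
the quark along $n_a$. In terms of the dipole functions $w_{ij}$ of Eq.~\eqref{eq:dipole}, we have
through two loops
\begin{equation}
 \ln\cS_{tW}=\Big(C_F-\frac{C_A}{2}\Big)w_{a1}+\frac{C_A}{2}(w_{b1}+w_{ab}),\qquad
 Y=\frac{C_A}{2}(w_{a1}+w_{b1}-w_{ab}).
\end{equation}
The exchange $t\leftrightarrow u$ interchanges $w_{a1}$ and $w_{b1}$, and $w_{ab}=w(\ell,0)$. Therefore
\begin{equation}
 Y=\frac{C_A}{2C_F}\Big[\ln\cS_{tW}(t,u)+\ln\cS_{tW}(u,t)-(C_F+C_A)\,w(\ell,0)\Big]+\cO(a_s^3).
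\end{equation}
The two-loop result of Ref.~\cite{DLW}, which we do not reprint, thus determines $y_2$. Through
Eq.~\eqref{eq:D}, it also determines the N$^3$LL exponent.

\subsection{Production threshold and comparison with earlier results}
\label{sec:3.3}

The NLL coefficient of Ref.~\cite{FKR} can be written as $-C_A(1+\rho)=-D_1/4$. The logarithms in
Eq.~\eqref{eq:exp} then agree with the first-order expansion given there.\footnote{The all-order
function $h^{(2)}$ printed in Ref.~\cite{FKR} is half as large as that expansion requires. Our
normalisation agrees with the expansion.}

For a gluino at rest, $r=1$ and $\xi_M=\xi_T$. Eqs.~\eqref{eq:y1T} and \eqref{eq:y1M} both give
$y_1=4C_A$, and
\begin{equation}
 D_2=C_A^2\Big(\frac{460}{9}-8\zeta_2+8\zeta_3\Big)-\frac{88}{9}C_An_f .
\end{equation}
Up to the sign convention, this is the colour-octet coefficient of Refs.~\cite{BFS,CMS}. The
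$C_F$-independent two-loop constant of $\cS$ becomes
\begin{equation}
 y_2+\frac{y_1^2}{2}=C_A^2\Big(\frac{1784}{27}+\frac{2\pi^2}{3}+\frac{13\pi^4}{180}-10\zeta_3\Big)
 -\frac{320}{27}C_An_f ,
\end{equation}
as found by direct phase-space integration in Ref.~\cite{CF}. That calculation is not among our
inputs, so the agreement is an independent two-loop test of Eq.~\eqref{eq:main}.

At the next order, we obtain for a gluino at rest
\begin{align}
 D_3={}&C_A^3\Big(\frac{82510}{81}-\frac{688}{9}\zeta_2+\frac{160}{9}\zeta_3+\frac{550}{3}\zeta_4
 +16\zeta_2\zeta_3-72\zeta_5\Big)+N_c\,\cF(1)\nonumber\\
 &+C_A^2n_f\Big(-\frac{29852}{81}+\frac{64}{9}\zeta_2-\frac{256}{9}\zeta_3-\frac{52}{3}\zeta_4\Big)
 \nonumber\\
 &+C_AC_Fn_f\Big(32\zeta_3-\frac{158}{3}\Big)+\frac{2512}{81}C_An_f^2,
\end{align}
with $\cF(1)$ from Eq.~\eqref{eq:F1}. For $N_c=3$ and $n_f=5$, the three coefficients are $D_1=12$,
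$D_2\simeq281$ and $D_3\simeq1.27\times10^4$. The three-parton term contributes about $1.5\%$ of $D_3$.
For $N_c=3$, the three-loop constant of $\ln\cS$ is
\begin{equation}
 3j_3-\frac{c_3}{6}+3E(1)\simeq2.907\times10^4-4270\,n_f+111.6\,n_f^2+3E(1).
\end{equation}

\section{Conclusion}
\label{sec:4}

We have extended the threshold exponent for associated gluino-gaugino production from NLL to
N$^3$LL. For the gaugino transverse-momentum spectrum, the result is explicit for all masses. It
follows from a reduction of the three-line soft function to two known two-line functions. The same
reduction gives the leading-colour and all fermionic terms of the three-loop soft function, and it
holds to all orders in the planar limit. For the invariant-mass distribution, we have given the
NNLL result explicitly and expressed the remaining N$^3$LL coefficient through the $tW$ soft function.

Two quantities are left open. The hard coefficient $\cH_2$ is the only missing ingredient of a fully
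normalised N$^3$LL prediction. The colour-suppressed function $E(r)$ is needed only beyond this
accuracy. The impact on LHC cross sections remains to be evaluated numerically.

The derivation uses only the colour charges and the directions of the three Wilson lines. It
therefore also applies to the gaugino spectrum in squark-gaugino production and to the $W$ spectrum
in $tW$ production. In these cases, the coefficients of $j$ and $w$ in Eq.~\eqref{eq:main} become
$C_F$ and $C_A/2$, and the three-parton term is unchanged.

\appendix

\section{Perturbative coefficients}
\label{sec:a}

We use $\beta_0=\frac{11}{3}C_A-\frac23n_f$ and
$\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_An_f-2C_Fn_f$. The coefficients $\beta_2$ and $\beta_3$ can be
found in Ref.~\cite{RVL}. For all other quantities, the subscript is the power of $a_s$. The cusp
and eikonal anomalous dimensions, as collected in Ref.~\cite{LZ}, are $\gamma_1=4$, $f_1=0$ and
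\begin{align}
 \gamma_2={}&C_A\big(\tfrac{268}{9}-8\zeta_2\big)-\tfrac{40}{9}n_f,\nonumber\\
 \gamma_3={}&C_A^2\big(\tfrac{490}{3}-\tfrac{1072}{9}\zeta_2+\tfrac{88}{3}\zeta_3+88\zeta_4\big)
 +C_An_f\big(-\tfrac{836}{27}+\tfrac{160}{9}\zeta_2-\tfrac{112}{3}\zeta_3\big)\nonumber\\
 &+C_Fn_f\big(32\zeta_3-\tfrac{110}{3}\big)-\tfrac{16}{27}n_f^2,\nonumber\\
 f_2={}&C_A\big(\tfrac{808}{27}-\tfrac{22}{3}\zeta_2-28\zeta_3\big)
 +n_f\big(\tfrac43\zeta_2-\tfrac{112}{27}\big),\\
 f_3={}&C_A^2\big(\tfrac{136781}{729}-\tfrac{12650}{81}\zeta_2-\tfrac{1316}{3}\zeta_3+176\zeta_4
 +\tfrac{176}{3}\zeta_2\zeta_3+192\zeta_5\big)\nonumber\\
 &+C_An_f\big(-\tfrac{11842}{729}+\tfrac{2828}{81}\zeta_2+\tfrac{728}{27}\zeta_3-48\zeta_4\big)\nonumber\\
 &+C_Fn_f\big(-\tfrac{1711}{27}+4\zeta_2+\tfrac{304}{9}\zeta_3+16\zeta_4\big)
 +n_f^2\big(-\tfrac{2080}{729}-\tfrac{40}{27}\zeta_2+\tfrac{112}{27}\zeta_3\big).\nonumber
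\end{align}
The anomalous dimension of a heavy particle with Casimir invariant $C$ is $-Cg/2$, with $g_1=4$ and
\cite{BN,GHKM,BLS}
\begin{align}
 g_2&=\gamma_2-8C_A(1-\zeta_3),\nonumber\\
 g_3&=\gamma_3-4C_A\gamma_2(1-\zeta_3)+C_A^2(32-48\zeta_2+16\zeta_3+48\zeta_2\zeta_3-72\zeta_5).
\end{align}

The jet function at $\ell=0$ has the coefficients $j_1=4+\zeta_2$ \cite{FHMS} and \cite{JSS}
\begin{equation}
 j_2=C_A\big(\tfrac{5918}{81}+\tfrac{139}{18}\zeta_2-\tfrac{101}{9}\zeta_3-\tfrac{17}{2}\zeta_4\big)
 +n_f\big(-\tfrac{1124}{81}-\tfrac59\zeta_2+\tfrac29\zeta_3\big).
\end{equation}
The product $C_Fj_3$ is the constant $\tilde b_{30}$, given analytically in Sec.~4.3 of
Ref.~\cite{CBMS}. For $N_c=3$, its value is $12834-1899.8\,n_f+50.054\,n_f^2$.

The Drell-Yan function at $\ell=0$ has the coefficients \cite{LMP,LZ}
\begin{align}
 w_1&=c_1+4H_2,\qquad c_1=2\zeta_2,\nonumber\\
 w_2&=c_2+\gamma_2H_2+4\beta_0(H_3-H_{2,1})-8C_A(H_4+H_{2,2}+2H_{3,1}+2H_{2,1,1}),\\
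 c_2&=C_A\big(\tfrac{2428}{81}+\tfrac{67}{9}\zeta_2-\tfrac{22}{9}\zeta_3-30\zeta_4\big)
 +n_f\big(-\tfrac{328}{81}-\tfrac{10}{9}\zeta_2+\tfrac49\zeta_3\big),\nonumber
\end{align}
where the polylogarithms have the argument $x$. The coefficients $w_3$ and $c_3$ are given by
Eqs.~(7), (8) and (16S) of Ref.~\cite{LZ}, after division by the overall Casimir factor.

The three-parton function is Eq.~(15) of Ref.~\cite{LS}. Combining its letters $\pm1$ by means of
$\dd\sqrt r\,[1/(1-\sqrt r)-1/(1+\sqrt r)]=\dd r/(1-r)$, we write it as
\begin{align}
 \cF(r)={}&32H_{1,2,0,0}+16\big(H_{2,0,0,0}+H_{1,0,0,0,0}-H_{1,0,0,0}\big)
 -32\zeta_2\big(H_{2,0}+H_{1,0,0}\big)\nonumber\\
 &+64(\zeta_2+\zeta_3)H_{1,0}-96(\zeta_3+\zeta_4)H_1+48(\zeta_5+2\zeta_2\zeta_3)\nonumber\\
 &+128\big[H_{1,-1,0,0}(\sqrt r)+H_{-1,1,0,0}(\sqrt r)\big],
 \label{eq:F}
\end{align}
where omitted arguments are $r$. For $0<r\le1$, this is the real part of the function that appears
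in the amplitude \cite{QXYY}, which is all that the cross section requires.

\section{Reduction of the soft function}
\label{sec:b}

We work with bare functions in $d$ dimensions. Minimal subtraction acts linearly on their
logarithms, so that the relations below carry over to the renormalised functions.

The soft function is the continuation to $x^\mu=-i\xi^\mu$ of a correlator with the hard vertex at
$0$ in the amplitude and at $x^\mu$ in its conjugate. We join each Wilson line to its conjugate at
infinity. This gives three path-ordered lines between the two vertices.

\subsection{Colour decomposition}

We first let the lines carry arbitrary representations with generators $\bT_i$ and Casimir
invariants $C_i$. The non-Abelian exponentiation theorem \cite{GSW} states that the logarithm of
their correlator contains only colour factors of graphs that stay connected when the Wilson lines
are removed. After symmetrising the generators on each line, the only such factors through three
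loops are \cite{LS}
\begin{equation}
 \bT_i\cdot\bT_j,\qquad f^{ABC}\bT_i^A\bT_j^B\bT_k^C,\qquad
 \cT_{ijkl}=f^{ADE}f^{BCE}\big(\bT_i^A\bT_j^B\bT_k^C\bT_l^D\big)_{\rm sym}.
\end{equation}
A term with $d^{ABC}$ cancels between the two orientations of a quark loop, since the measurement
does not distinguish quarks from antiquarks. By the antisymmetry of $f^{ABC}$, the last structure
either vanishes or equals $\pm\cT_{iijj}$ or $\pm\cT_{iijk}$. Hence
\begin{equation}
 \ln\cS=\sum_iC_i\,\phi_i+\sum_{i<j}\big(\bT_i\cdot\bT_j\,\phi_{ij}+\cT_{iijj}\,\psi_{ij}\big)
 +f^{ABC}\bT_a^A\bT_b^B\bT_1^C\,\phi+\sum_i\cT_{iijk}\,\psi_i ,
 \label{eq:webs}
\end{equation}
where $j$ and $k$ in the last sum are the two other lines. The coefficients do not depend on the
representations. Setting $\bT_k=0$ removes line $k$, so that $\phi_i$, $\phi_{ij}$ and $\psi_{ij}$
depend only on $\xi$ and on the lines that they name. A connected graph of order $g_s^6$ with four
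attachments is a gluon tree. The coefficients $\psi$ therefore start at order $a_s^3$, where they
contain neither $N_c$ nor $n_f$.

We now use colour conservation, $\bT_k=-\bT_i-\bT_j$. The term with three generators vanishes,
because its two contributions are $\pm\frac{i}{2}C_A\,\bT_a\cdot\bT_b$. With
$c_{ij}=-\bT_i\cdot\bT_j$, we also have \cite{LS}
\begin{equation}
 C_i=\sum_{j\ne i}c_{ij},\qquad \cT_{iijk}=-\cT_{iijj}+\frac{C_A^2}{8}\,c_{ij}.
 \label{eq:colcons}
\end{equation}
The right-hand side of the second identity is symmetric in $i$ and $j$. All three structures
$\cT_{iijk}$ thus have a common value $\cT$, and Eq.~\eqref{eq:webs} becomes
\begin{equation}
 \ln\cS=\sum_{i<j}c_{ij}\,w_{ij}+\cT\Big(\sum_i\psi_i-\sum_{i<j}\psi_{ij}\Big),\qquad
 w_{ij}=\phi_i+\phi_j-\phi_{ij}+\frac{C_A^2}{8}\psi_{ij}.
 \label{eq:dipole}
\end{equation}
To identify $w_{ij}$, we take line $k$ to be colourless and the lines $i$ and $j$ to be fundamental.
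Then $\cT=0$, $c_{ij}=C_F$ and $c_{ik}=c_{jk}=0$. It follows that $\exp(C_Fw_{ij})$ is the soft function
of these two lines alone, with the same vector $\xi$.

For our process, $c_{ab}=C_F-C_A/2=-1/(2N_c)$ and $c_{a1}=c_{b1}=C_A/2$. To compute $\cT$, we use
$\frac12\{\bT^A,\bT^B\}=\delta^{AB}/(2N_c)\pm\frac12d^{ABC}\bT^C$, with opposite signs for the quark and
the antiquark. The identities $d^{ABG}f^{ADE}f^{BCE}=\frac12N_c\,d^{CDG}$ and
$d^{CDG}d^{CDH}=\delta^{GH}(N_c^2-4)/N_c$ then give
\begin{equation}
 \cT_{aabb}=\frac{C_F}{2}+\frac{N_c^2-4}{8}\,c_{ab},\qquad
 \cT=\frac{c_{ab}-C_F}{2}=-\frac{N_c}{4}.
 \label{eq:T}
\end{equation}

\subsection{Identification of the dipoles}

The function $w_{ab}$ is by definition the fully differential Drell-Yan exponent. It is analytic when
$\mathrm{Re}\,\xi$ lies in the forward light cone, so that the expressions of Ref.~\cite{LZ} apply to
real time-like $\xi$. For $\xi_M$ one has $x=0$, and for $\xi_T$ one has $x=p_T^2/m_{T1}^2=1-r$.

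For $w_{a1}(\xi_T)$, we take $x^\mu=\sigma v^\mu$ with $\sigma>0$. Let $[x,x']$ be the straight
fundamental Wilson line from $x'$ to $x$, and let $Y_a(x)=[x,x-\infty n_a]$. The operator in the
amplitude is $[\infty v,0]\,Y_a(0)$, for which path and time ordering coincide. Since the point $x$
lies on the heavy line, the part of this line beyond $x$ cancels against its conjugate by unitarity:
\begin{equation}
 \exp(C_Fw_{a1})=\frac1{N_c}\,\langle0|\Tr\,Y_a^\dagger(x)\,[x,0]\,Y_a(0)|0\rangle .
 \label{eq:loop}
\end{equation}
This cancellation was also used in Refs.~\cite{JSS,LS}. To compare with the jet function, we must
examine the operator ordering and the direction of the light-like lines.

First, the product in Eq.~\eqref{eq:loop} is already time-ordered. For any two fields in it, the
position of the left one minus that of the right one is $\sigma_1v+\sigma_2n_a$ with $\sigma_1\ge0$.
This vector has a non-negative product with $n_a$. A past-directed causal vector has a negative
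product with $n_a$, unless it is parallel to $n_a$. The exception concerns two fields $n_a\cdot A$ on
the same light-like line, whose ordering is as usual immaterial. By locality, we may therefore insert
the time-ordering symbol.

Second, time-ordered gluon correlators are invariant under $A_\mu(x')\to-A_\mu(x-x')$. This
reflection exchanges the points $0$ and $x$ and moves the ends of both light-like lines from the past
to the future. It also reverses the orientation of the segment, which charge conjugation restores.
We arrive at the time-ordered loop formed by $[x,0]$ and two parallel, future-directed light-like
lines.

The propagator of a static quark in a gluon field is $\theta(\sigma)[x,0]$. This loop is therefore
the correlator that defines the heavy-quark jet function in Eqs.~(2.2), (2.4) and (2.6) of
Ref.~\cite{CBMS}, with $\tilde L=\ln(ie^{\gamma_E}\mu\sigma/2)$. At $\sigma=-2iN\sqrt r/Q$, we have
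$2\tilde L=\ell+\rho$. The antiquark dipole follows by charge conjugation, and we conclude that
\begin{equation}
 w_{a1}(\xi_T)=w_{b1}(\xi_T)=j(\ell+\rho).
 \label{eq:wj}
\end{equation}
The identification of the loop with $B$ holds to all orders. Eqs.~\eqref{eq:dipole}, \eqref{eq:T} and
\eqref{eq:wj} establish Eq.~\eqref{eq:main}, apart from the dependence of its last term on $\ell$,
which is fixed in App.~\ref{sec:c}.

\subsection{Planar limit}

Let $U_1=[x,0]$ and $U_i=Y_i(0)Y_i^\dagger(x)$ for $i=a,b$. The adjoint line satisfies
$U_{\rm adj}^{AB}\,T^B=U_1^\dagger T^AU_1$. Under the path integral, the Fierz identity then gives
\begin{equation}
 \cS=\frac{\big\langle\Tr\,U_1^\dagger T^AU_1U_aT^AU_b^\dagger\big\rangle}{C_FN_c}
 =\frac{N_c^2\,\langle W_aW_b^*\rangle-\langle W_{ab}\rangle}{N_c^2-1},
\end{equation}
with the normalised loops $W_i=\Tr(U_1U_i)/N_c$ and $W_{ab}=\Tr(U_aU_b^\dagger)/N_c$. At each order in
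$\alpha_sN_c$, the connected correlator of two such loops is of order $1/N_c^2$ \cite{tHooft,MM}.
Since $\langle W_a\rangle=\langle W_b^*\rangle=B(\ell+\rho)$, Eq.~\eqref{eq:planar} follows.

\section{Soft anomalous dimension}
\label{sec:c}

The hard function obeys $\dd\ln\cH/\dd\ln\mu=2\,\mathrm{Re}\,\Gamma$. For two massless partons and one
massive parton, Eq.~(8) of Ref.~\cite{LS} gives through three loops
\begin{equation}
 \mathrm{Re}\,\Gamma=-c_{ab}\,\gamma\ln\frac{\mu^2}{s}
 -\frac{C_A}{2}\gamma\ln\frac{\mgl^2\,\mu^2}{(\mgl^2-t)(\mgl^2-u)}
 +2\gamma^q-\frac{C_A}{2}g+2\,\cT a_s^3\cF(r).
 \label{eq:Gamma}
\end{equation}
Here $\gamma^q=-3C_Fa_s+\dots$ is the collinear anomalous dimension of a quark. The factor of two in
the last term counts the ordered pairs $(a,b)$ and $(b,a)$. For the Drell-Yan process at the same $s$,
one has $\mathrm{Re}\,\Gamma_{\rm DY}=-C_F\gamma\ln(\mu^2/s)+2\gamma^q$.

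In both processes, the scale dependence of $\cH\cS$ compensates that of the same two quark densities.
Their ratio is therefore independent of $\mu$, and
\begin{equation}
 \Delta=-2\,\mathrm{Re}\,(\Gamma-\Gamma_{\rm DY})=C_A(\gamma\rho+g)-4\,\cT a_s^3\cF(r).
\end{equation}
With $\cT=-N_c/4$, this is Eq.~\eqref{eq:Delta}. The first equality holds to all orders and shows that
$\Delta$ does not depend on $N$.

By Eq.~\eqref{eq:RGjw}, the first two terms of Eq.~\eqref{eq:main} have the derivative
$2C_F(\gamma\ell+f)+C_A(\gamma\rho+g)$ with respect to $\ln\mu$. They thus reproduce the Drell-Yan part
and the dipole part of $\Delta$. The last term must supply $a_s^3N_c\cF(r)$, which fixes its dependence
on $\ell$ and completes the derivation of Eq.~\eqref{eq:main}.

We finally evaluate $\cF(1)$. The convergent terms of Eq.~\eqref{eq:F} take the values
$H_{1,0}=-\zeta_2$, $H_{1,0,0}=\zeta_3$, $H_{1,0,0,0}=-\zeta_4$, $H_{1,0,0,0,0}=\zeta_5$,
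$H_{2,0}=-2\zeta_3$ and $H_{2,0,0,0}=-4\zeta_5$. The divergent terms form two finite combinations.
After an integration by parts, their limits are
\begin{align}
 H_{1,2,0,0}-3\zeta_4H_1&\to-\int_0^1\frac{\dd r'}{r'}\,H_1(r')H_{1,0,0}(r')
 =2\zeta_2\zeta_3-\tfrac{11}{2}\zeta_5,\\
 \big[H_{1,-1,0,0}+H_{-1,1,0,0}\big](\sqrt r)-\tfrac34\zeta_3H_1
 &\to\tfrac74\zeta_3\ln2-\int_0^1\frac{\dd r'}{r'}\ln r'\,\ln(1-r')\ln(1+r').\nonumber
\end{align}
The last integral has the known value
$2\Li_4(\frac12)+\frac1{12}\ln^42-\frac12\zeta_2\ln^22+\frac74\zeta_3\ln2-\frac{27}{16}\zeta_4$, so that
\begin{equation}
 \cF(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4+64\zeta_2\ln^22-\tfrac{32}{3}\ln^42
 -256\,\Li_4(\tfrac12)\simeq64.2 .
 \label{eq:F1}
\end{equation}

\section{One-loop soft function at fixed invariant mass}
\label{sec:d}

The same one-loop integrals occur in $tW$ production \cite{LLSW}. Here we obtain them from
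Eq.~\eqref{eq:wj} by a finite angular integration. In the gluino rest frame,
\begin{equation}
 a_s\,w_{a1}^{(1)}(\xi)=g_s^2\int\frac{\dd^{d-1}k}{(2\pi)^{d-1}\,2k_0^3}\,e^{-\xi\cdot k}
 \left[\frac{2}{1-\vec n\cdot\hat k}-1\right],
\end{equation}
where $\vec n$ is the direction of the quark. In this frame, $e=\cosh\eta\,(1,\vec\beta)$ with
$\beta=\tanh\eta$. Writing $\vec\beta\cdot\vec n=\beta\cos\vartheta$, we have
$\kappa_a=e\cdot n_a/v\cdot n_a=(1-\beta\cos\vartheta)\cosh\eta$.

We compare $\xi_M$ with the vector $\xi'=2N\kappa_av/Q$, for which Eq.~\eqref{eq:wj} gives
$w_{a1}=j(\ell+2\ln\kappa_a)$. Since $\xi'\cdot n_a=\xi_M\cdot n_a$, the difference is finite in four
dimensions. The energy integral yields
\begin{equation}
 w_{a1}^{(1)}(\xi_M)-w_{a1}^{(1)}(\xi')=4\langle\Lambda\rangle-8J,\qquad
 \Lambda=\ln\frac{1-\vec\beta\cdot\hat k}{1-\vec\beta\cdot\vec n},\qquad
 J=\Big\langle\frac{\Lambda}{1-\vec n\cdot\hat k}\Big\rangle,
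\end{equation}
where the brackets denote the average over $\hat k$. An elementary integration gives
$\langle\Lambda\rangle=\eta\coth\eta-1-\ln\kappa_a$. At fixed $\vartheta$, the standard two-denominator
angular integral gives
\begin{equation}
 \beta\frac{\partial J}{\partial\beta}
 =\Big\langle\frac{1}{1-\vec n\cdot\hat k}
 \Big[\frac{1}{1-\vec\beta\cdot\vec n}-\frac{1}{1-\vec\beta\cdot\hat k}\Big]\Big\rangle
 =-\frac{\ln\kappa_a}{1-\beta\cos\vartheta}.
\end{equation}

The variables $z_\pm=e^{\pm\eta}/\kappa_a=(1\pm\beta)/(1-\beta\cos\vartheta)$ satisfy
$z_+z_-=\kappa_a^{-2}$ and $\beta\,\partial_\beta\ln|1-z_\pm|=1/(1-\beta\cos\vartheta)$. Since $J=0$ at
$\beta=0$, the solution is $J=-\frac12[\Li_2(1-z_+)+\Li_2(1-z_-)]$. Altogether,
\begin{equation}
 w_{a1}^{(1)}(\xi_M)=(\ell+2\ln\kappa_a)^2+2\ell+\zeta_2+4\eta\coth\eta
 +4\,\Li_2(1-z_+)+4\,\Li_2(1-z_-).
\end{equation}
We add the same expression with $\kappa_b$, subtract $w_{ab}^{(1)}=2\ell^2+2\zeta_2$ and multiply by
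$C_A/2$. The result is $2C_A(1+\rho)\ell+y_1$, with $y_1$ as in Eq.~\eqref{eq:y1M}.

\end{document}
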